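\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\veps}{\varepsilon}
\newcommand{\kin}{\mathrm{kin}}

\begin{document}

\title[Singular potentials for the Kolmogorov equation]{Singular potentials for the kinetic Kolmogorov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the nonnegative potentials $V(x)$ that can be added to the Kolmogorov operator $\frac12\Delta_v+v\cdot\nabla_x$. Some positive multiple of $V$ yields a strongly continuous semigroup on $L^p$, $1<p<\infty$, if and only if the mass of $V$ on balls of radius $r\leq1$ is $O(r^{d-2/3})$. The same condition, at all scales, characterizes the trace inequality for the kinetic energy norm. In contrast with the Laplacian, no capacity is involved. We also prove the Baras--Goldstein dichotomy for the potential $c|x|^{-2/3}$, including the critical value of $c$.
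\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $d\geq1$ and write the points of $\RR^{2d}$ as $z=(x,v)$. The Kolmogorov operator
$$K=\tfrac12\Delta_v+v\cdot\nabla_x$$
generates the diffusion $Z_t=(X_t,W_t)$, where $W_t=v+b_t$, $X_t=x+\int_0^tW_s\,ds$ and $(b_t)$ is a standard Brownian motion in $\RR^d$. By a \emph{potential} we mean a locally integrable function $V\geq0$ on $\RR^d$. We consider the Cauchy problem
\begin{equation}\label{eq:cauchy}
\partial_tu=Ku+V(x)u,\qquad u(0)=f\geq0.
\end{equation}
The solutions associated with the truncated potentials $\min(V,n)$ increase to
$$T_t^Vf(z)=\EE_z\Big[\exp\Big(\int_0^tV(X_s)\,ds\Big)f(Z_t)\Big]\in[0,+\infty].$$
We say that $(T_t^V)$ \emph{blows up completely} if $T_t^Vf(z)=+\infty$ for all $t>0$, all $z\in\RR^{2d}$ and all $f\geq0$ which do not vanish almost everywhere.

\smallskip

For the heat equation, singular potentials are governed by the following results of Maz'ya \cite{Ma} and of Baras and Goldstein \cite{BG}.

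\begin{theorem}\label{thm:classical}
Let $d\geq3$.
\begin{itemize}
\item[(a)] A positive measure $\mu$ on $\RR^d$ satisfies $\int|u|^2d\mu\leq C\|\nabla u\|_2^2$ for some $C$ and all $u\in C_c^\infty(\RR^d)$ if and only if $\mu(E)\leq C'\operatorname{cap}(E)$ for some $C'$ and all compact sets $E$.
\item[(b)] The equation $\partial_tu=\Delta u+c|x|^{-2}u$ has a global nonnegative solution for every nonnegative datum in $L^2$ if $c\leq(d-2)^2/4$. It blows up completely if $c>(d-2)^2/4$.
\end{itemize}
\end{theorem}

It is not enough to test (a) on balls. The Fefferman--Phong condition $\sup_{x,r}r^{2q-d}\int_{B(x,r)}V^q<\infty$ is sufficient when $q>1$ (see \cite{Fe}), whereas for $q=1$ it is necessary but not sufficient. Cabr\'e and Martel \cite{CM} explained (b) in terms of Hardy's inequality. There are versions of (b) for other symmetric operators, such as the Heisenberg sub-Laplacian \cite{GZ} and elliptic operators with a gradient drift \cite{CGRT}.

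Quadratic forms are of no help for \eqref{eq:cauchy}. Indeed $\langle Ku,u\rangle=-\frac12\|\nabla_vu\|_2^2$ for real $u$, so that $K+V-\omega$ is dissipative only when $V\leq\omega$. What is available is a hypoelliptic gain of $1/3$ of a derivative in $x$, see Bouchut \cite{Bo} and Auscher, Imbert and Niebel \cite{AIN}. Recently, Auscher \cite{Au} constructed fundamental solutions of kinetic equations with lower order terms in critical Lorentz spaces; this covers $V=c|x|^{-2/3}$ for small $c$. Jabir, Kinzebulatov and Yue \cite{JKY} studied drifts in critical Morrey-type classes and showed that their size has to be restricted. These works provide sufficient conditions. To our knowledge, the following questions have remained open.
\begin{itemize}
\item For which measures $\mu$ on $\RR^d$ is $\int|u|^2\,dt\,d\mu(x)\,dv$ controlled by the kinetic energy norm of $u$?
\item For which potentials $V$ is $(T_t^{cV})_{t\geq0}$ a strongly continuous semigroup on $L^p(\RR^{2d})$ for some $c>0$, or for all $c>0$?
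\item For the scale invariant potential $c|x|^{-2/3}$, does a single critical constant separate well-posedness in $L^2$ from complete blow-up?
\end{itemize}

They are settled in Theorems \ref{thm:trace}, \ref{thm:c0} and \ref{thm:hardy} respectively. The answer to the third one is positive. The answers to the first two only involve the quantities
$$N_R(\mu)=\sup\big\{r^{2/3-d}\mu(B(x,r)):\ x\in\RR^d,\ 0<r<R\big\},\qquad 0<R\leq\infty,$$
where $B(x,r)$ is the open ball and $V$ is identified with $V\,dx$. Thus the Fefferman--Phong condition with $q=1$, which is insufficient for the Laplacian, is the exact condition for $K$. Example \ref{ex:cantor} shows that this cannot be deduced from the gain of $1/3$ of a derivative.

\medskip

We now collect the tools used throughout. The operator $P_t=T_t^0$ has the kernel
\begin{equation}\label{eq:kernel}
p_t(z,z')=\Big(\frac{\sqrt3}{\pi t^2}\Big)^d\exp\Big(-\frac{|v'-v|^2}{2t}-\frac{6}{t^3}\Big|x'-x-t\,\frac{v+v'}2\Big|^2\Big),
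\end{equation}
and $(P_t)$ is a strongly continuous contraction semigroup on $L^p(\RR^{2d})$ for $1\leq p<\infty$. Its adjoint is $P_t^*=JP_tJ$, where $Jf(x,v)=f(x,-v)$. The Markov property gives $T^V_{t+s}=T_t^VT_s^V$ and
\begin{equation}\label{eq:dyson}
T_t^V=P_t+\sum_{n\geq1}\int_{s_0+\dots+s_n=t}P_{s_0}VP_{s_1}\cdots VP_{s_n}\,ds_1\cdots ds_n,
\end{equation}
where all the $s_k$ are positive. Hence $(T_t^V)^*=JT_t^VJ$. Moreover $T_t^Vf$ is the smallest nonnegative solution of
\begin{equation}\label{eq:duhamel}
u(t)=P_tf+\int_0^tP_s\big(Vu(t-s)\big)\,ds,
\end{equation}
as one sees by iterating this equation. Finally, with $\delta_\lambda(x,v)=(\lambda^3x,\lambda v)$,
\begin{equation}\label{eq:scaling}
(T^V_{\lambda^2t}f)\circ\delta_\lambda=T_t^{V_\lambda}(f\circ\delta_\lambda),\qquad V_\lambda(x)=\lambda^2V(\lambda^3x).
\end{equation}

Since $X_s$ has variance $s^3/3$, the condition $N_\infty(V)<\infty$ only gives $P_sV\leq C/s$, which just fails to be integrable. However $V$ does not see the velocity, and an uncertainty on the velocity is passed on to the position at first order in time. The next lemma records the resulting gain. Its proof uses successive conditioning, as in Berman's work on local nondeterminism \cite{Be}.

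\begin{lemma}\label{lem:gaps}
There exists $C_1>0$, depending only on $d$, with the following property. Let $0<R\leq\infty$, $n\geq1$ and $s_0,\dots,s_{n-1}>0$ with $s_0+\dots+s_{n-1}\leq R^{2/3}$. Then, for any potential $V$,
$$P_{s_0}VP_{s_1}V\cdots P_{s_{n-1}}V\one\leq\frac{\big(C_1N_R(V)\big)^n}{s_0\cdots s_{n-1}}\prod_{k=1}^{n-1}\Big(\frac{s_k}{s_{k-1}+s_k}\Big)^{1/3}$$
on $\RR^{2d}$. For $n=2$, the same bound holds with $P_{s_1}^*$ in place of $P_{s_1}$.
\end{lemma}

\begin{proof}
Let $\xi$ be a Gaussian vector in $\RR^d$ with arbitrary mean and covariance $\sigma^2I_d$, where $0<\sigma<R$. Tile $\RR^d$ by cubes of diameter $\sigma$. The integral of $V$ on each cube is at most $N_R(V)\sigma^{d-2/3}$, and the suprema of the density of $\xi$ on these cubes add up to at most $C\sigma^{-d}$. Therefore
\begin{equation}\label{eq:gauss}
\EE V(\xi)\leq CN_R(V)\sigma^{-2/3}.
\end{equation}

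Set $t_{-1}=0$ and $t_k=s_0+\dots+s_k$. We have to estimate $\EE_z\prod_{k=0}^{n-1}V(X_{t_k})$. For $k\geq1$, let $\mathcal G_k$ be the $\sigma$-field generated by $(Z_t)_{t\leq t_{k-2}}$ and by $X_{t_{k-1}}$. Conditionally on $(Z_t)_{t\leq t_{k-2}}$, the $d$ coordinate pairs of $(X_{t_{k-1}},W_{t_{k-1}})$ are independent and Gaussian, with covariance
$$\begin{pmatrix}s^3/3&s^2/2\\ s^2/2&s\end{pmatrix},\qquad s=s_{k-1}.$$
So, conditionally on $\mathcal G_k$, the vector $W_{t_{k-1}}$ is Gaussian with covariance $\frac14s_{k-1}I_d$. Now
$$X_{t_k}=X_{t_{k-1}}+s_kW_{t_{k-1}}+\xi_k,$$
where $\xi_k$ is Gaussian with covariance $\frac13s_k^3I_d$ and is independent of $(Z_t)_{t\leq t_{k-1}}$. Conditionally on $\mathcal G_k$, the vector $X_{t_k}$ is thus Gaussian with covariance $\sigma_k^2I_d$, where
$$\tfrac14s_k^2(s_{k-1}+s_k)\leq\sigma_k^2=\tfrac14s_k^2s_{k-1}+\tfrac13s_k^3<R^2.$$
By \eqref{eq:gauss},
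$$\EE_z\big[V(X_{t_k})\,|\,\mathcal G_k\big]\leq\frac{C_1N_R(V)}{s_k}\Big(\frac{s_k}{s_{k-1}+s_k}\Big)^{1/3}.$$
Since $X_{t_0},\dots,X_{t_{k-1}}$ are $\mathcal G_k$-measurable, we can remove the factors $k=n-1,\dots,1$ one after the other. The remaining factor satisfies $\EE_zV(X_{t_0})\leq C_1N_R(V)/s_0$, again by \eqref{eq:gauss}. When $n=2$, replacing $P_{s_1}$ by $P_{s_1}^*$ replaces $s_1W_{t_0}$ by $-s_1W_{t_0}$, and this does not affect $\sigma_1$.
\end{proof}

\section{Trace inequality}

This section is devoted to the kinetic counterpart of Theorem \ref{thm:classical} (a). All functions are real valued and we write $Y=\partial_t+v\cdot\nabla_x$.

\begin{definition}
The \emph{kinetic energy norm} of $u\in C_c^\infty(\RR^{1+2d})$ is given by
$$\|u\|_\kin^2=\|\nabla_vu\|_2^2+\inf\big\{\|g\|_2^2:\ g\in L^2(\RR^{1+2d};\RR^d),\ Yu=\operatorname{div}_vg\big\}.$$
The second term, which may be infinite, is the square of the norm of $Yu$ in $L^2_{t,x}\dot H^{-1}_v$.
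\end{definition}

We shall first bound the operator $G$ defined by $G\phi(t,\cdot)=\int_0^\infty P_s\phi(t+s,\cdot)\,ds$. For this we recall the Cotlar--Stein lemma \cite[Chapter VII]{St}: if finitely many operators $G_j$ on a Hilbert space satisfy $\|G_jG_k^*\|\leq a(j-k)^2$ and $\|G_j^*G_k\|\leq a(j-k)^2$, then $\|\sum_jG_j\|\leq\sum_{j\in\ZZ}a(j)$.

\begin{lemma}\label{lem:bs}
For any bounded potential $V$, the norm of $V^{1/2}GV^{1/2}$ on $L^2(\RR^{1+2d})$ is at most $CN_\infty(V)$, where $C$ only depends on $d$.
\end{lemma}

\begin{proof}
Write $N=N_\infty(V)$, fix $s,s'>0$ and let $k(z,z')\geq0$ be the kernel of $P_sVP_{s'}^*$. Lemma \ref{lem:gaps} gives
\begin{align*}
\int k(z,z')V(x')\,dz'&=P_sVP_{s'}^*V\one(z)\leq\frac{(C_1N)^2}{ss'}\Big(\frac{s'}{s+s'}\Big)^{1/3},\\
\int k(z,z')V(x)\,dz&=P_{s'}VP_s^*V\one(z')\leq\frac{(C_1N)^2}{ss'}\Big(\frac{s}{s+s'}\Big)^{1/3}.
\end{align*}
By Schur's test for the measure $V(x)\,dz$, we deduce that, on $L^2(\RR^{2d})$,
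$$\big\|V^{1/2}P_sVP_{s'}^*V^{1/2}\big\|\leq\frac{(C_1N)^2}{ss'}\Big(\frac{ss'}{(s+s')^2}\Big)^{1/6}.$$
Conjugating by $J$, we get the same bound for $V^{1/2}P_s^*VP_{s'}V^{1/2}$. For $j\in\ZZ$, let
$$G_j\phi(t,\cdot)=\int_{2^j}^{2^{j+1}}V^{1/2}P_sV^{1/2}\phi(t+s,\cdot)\,ds.$$
Translations in $t$ are unitary and commute with the other factors. Integrating the previous bounds in $s$ and $s'$, we find
$$\|G_jG_k^*\|+\|G_j^*G_k\|\leq CN^22^{-|j-k|/6}.$$
The finite sums of the $G_j$ are therefore bounded by $CN$. These operators preserve positivity, and monotone convergence concludes the proof.
\end{proof}

\begin{theorem}\label{thm:trace}
Let $\mu$ be a positive Radon measure on $\RR^d$. There exists $M<\infty$ such that
\begin{equation}\label{eq:trace}
\int_{\RR^{1+2d}}|u(t,x,v)|^2\,dt\,d\mu(x)\,dv\leq M\|u\|_\kin^2\quad\text{for all }u\in C_c^\infty(\RR^{1+2d})
\end{equation}
if and only if $N_\infty(\mu)<\infty$. Moreover the best constant satisfies $C^{-1}N_\infty(\mu)\leq M\leq CN_\infty(\mu)$, where $C$ only depends on $d$.
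\end{theorem}

\begin{proof}
Suppose that \eqref{eq:trace} holds. Let $\psi=\psi_1(t)\psi_2(x)\psi_3(v)$ be a nonzero test function with $\psi_2=1$ on $B(0,1)$, and let $u=\Delta_v\psi$. Since
$$Yu=\operatorname{div}_v(\nabla_vY\psi-2\nabla_x\psi),$$
the norm $\|u\|_\kin$ is finite. For $x_0\in\RR^d$ and $r>0$, set
$$u_r(t,x,v)=u\big(r^{-2/3}t,\,r^{-1}(x-x_0),\,r^{-1/3}v\big).$$
Then $\|u_r\|_\kin^2=r^{4d/3}\|u\|_\kin^2$, whereas the left hand side of \eqref{eq:trace} for $u_r$ is at least $\|\psi_1\|_2^2\,\|\Delta\psi_3\|_2^2\,r^{(2+d)/3}\mu(B(x_0,r))$. Hence $N_\infty(\mu)\leq CM$.

Suppose now that $N_\infty(\mu)<\infty$. The convolution $V$ of $\mu$ with a smooth compactly supported probability density is smooth and bounded, and $N_\infty(V)\leq N_\infty(\mu)$. Letting the density concentrate at $0$, we see that it is enough to prove \eqref{eq:trace} for such a $V$.

Let $u$ be a test function with $Yu=\operatorname{div}_vg$, $g\in L^2$, and let $I=\int Vu^2$. Define
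$$w(t,\cdot)=\int_0^\infty P_s^*(Vu)(t-s,\cdot)\,ds.$$
This smooth function vanishes for $t$ near $-\infty$, is a Schwartz function of $z$ locally uniformly in $t$, and solves $Yw-\frac12\Delta_vw=Vu$. Multiplying this equation by $w$ and integrating, we get from Lemma \ref{lem:bs}
$$\tfrac12\|\nabla_vw\|_2^2\leq\langle Vu,w\rangle=\langle G(Vu),Vu\rangle\leq CN_\infty(\mu)I.$$
Multiplying it by $u$ instead, we get
$$I=-\langle Yu,w\rangle+\tfrac12\langle\nabla_vu,\nabla_vw\rangle=\big\langle g+\tfrac12\nabla_vu,\nabla_vw\big\rangle.$$
Together with the Cauchy--Schwarz inequality, these two relations yield $I\leq CN_\infty(\mu)\|g+\frac12\nabla_vu\|_2^2$. It remains to take the infimum over $g$.
\end{proof}

The hypoelliptic estimate $\|(-\Delta_x)^{1/6}u\|_2\leq C\|u\|_\kin$ of \cite{Bo,AIN} implies \eqref{eq:trace} for the measures which satisfy
\begin{equation}\label{eq:fractional}
\int_{\RR^d}|\phi|^2d\mu\leq C\|(-\Delta)^{1/6}\phi\|_2^2,\qquad\phi\in C_c^\infty(\RR^d).
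\end{equation}
This class contains $L^{3d/2,\infty}(\RR^d)$ and the corresponding Fefferman--Phong classes with $q>1$. It is strictly smaller than the class of Theorem \ref{thm:trace}.

\begin{example}\label{ex:cantor}
Let $\mu$ be the product of Lebesgue measure on $[0,1]^{d-1}$ and of the natural probability measure on the Cantor set with two pieces and ratio $1/8$. Then $\mu$ satisfies \eqref{eq:trace} but not \eqref{eq:fractional}.
\end{example}

\begin{proof}
The Cantor set has dimension $1/3$, and $\mu(B(x,r))$ is comparable to $r^{d-2/3}$ for $x\in\operatorname{supp}\mu$ and $r\leq1$. In particular $N_\infty(\mu)<\infty$. If \eqref{eq:fractional} were true, $\mu$ would belong to $\dot H^{-1/3}(\RR^d)$, that is, $\iint|x-y|^{2/3-d}d\mu(x)d\mu(y)$ would be finite. But for all $x\in\operatorname{supp}\mu$,
\[
\int|x-y|^{2/3-d}d\mu(y)=\big(d-\tfrac23\big)\int_0^\infty\frac{\mu(B(x,r))}{r^{d-2/3}}\,\frac{dr}r=+\infty.\qedhere
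\]
\end{proof}

\section{Strongly continuous semigroups}

We come back to the Cauchy problem \eqref{eq:cauchy}. Throughout this section, $1<p<\infty$, $p'$ is the conjugate exponent and $\theta=\min(1/p,1/p')$. We denote by $\|T\|_{p\to p}$ the norm of a positive operator $T$ on $L^p(\RR^{2d})$, with the value $+\infty$ if $T$ is unbounded. Three lemmas are needed. The first one belongs to the theory of absorption semigroups (see \cite{Vo}); we give a direct argument.

\begin{lemma}\label{lem:c0}
If $\sup_{t\leq t_0}\|T_t^V\|_{p\to p}<\infty$ for some $t_0>0$, then $(T_t^V)_{t\geq0}$ is a strongly continuous semigroup on $L^p(\RR^{2d})$.
\end{lemma}

\begin{proof}
By the semigroup law, the norms are bounded on bounded intervals. Choose an everywhere positive $g\in L^p$ and let $h=\int_0^1T_s^Vg\,ds$. Then $h>0$, $h\in L^p$ and
$$T_t^Vh-h=\int_1^{1+t}T_s^Vg\,ds-\int_0^tT_s^Vg\,ds\to0\quad\text{in }L^p\text{ as }t\to0.$$
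Hence $(T_t^V-P_t)h\to0$. The operator $T_t^V-P_t$ is positive, so $(T_t^V-P_t)f\to0$ as soon as $|f|\leq nh$ for some $n$. Such functions $f$ are dense in $L^p$, and the result follows from the strong continuity of $(P_t)$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $\veps_p=\theta/(12C_1)$ and $0<R\leq\infty$. If $N_R(V)\leq\veps_p$, then $\|T_t^V\|_{p\to p}\leq2$ for all $t\leq R^{2/3}$.
\end{lemma}

\begin{proof}
Write $N=N_R(V)$. Let $n\geq1$, let $s_0+\dots+s_n=t$ and let $U=P_{s_0}VP_{s_1}\cdots VP_{s_n}$, so that $U^*=JP_{s_n}V\cdots VP_{s_0}J$. By Lemma \ref{lem:gaps},
\begin{align*}
U\one&\leq(C_1N)^n\frac{s_n}{s_0\cdots s_n}\prod_{k=1}^{n-1}\Big(\frac{s_k}{s_{k-1}+s_k}\Big)^{1/3},\\
U^*\one&\leq(C_1N)^n\frac{s_0}{s_0\cdots s_n}\prod_{k=1}^{n-1}\Big(\frac{s_k}{s_k+s_{k+1}}\Big)^{1/3}.
\end{align*}
Schur's test gives $\|U\|_{p\to p}\leq\|U^*\one\|_\infty^{1/p}\|U\one\|_\infty^{1/p'}$. Since $s_0+s_1\leq t$ and $s_{n-1}+s_n\leq t$, we also have
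$$s_0^{1/p}s_n^{1/p'}=t\Big(\frac{s_0}t\Big)^{1/p}\Big(\frac{s_n}t\Big)^{1/p'}\leq t\Big(\frac{s_0}{s_0+s_1}\Big)^{\theta/3}\Big(\frac{s_n}{s_{n-1}+s_n}\Big)^{\theta/3}.$$
Setting $y_k=\log(s_k/s_{k-1})$, we obtain
\begin{align*}
\|U\|_{p\to p}&\leq(C_1N)^n\frac t{s_0\cdots s_n}\prod_{k=1}^n\Big(\frac{s_{k-1}s_k}{(s_{k-1}+s_k)^2}\Big)^{\theta/3}\\
&\leq(C_1N)^n\frac t{s_0\cdots s_n}\prod_{k=1}^ne^{-\theta|y_k|/3}.
\end{align*}
The map $(s_1,\dots,s_n)\mapsto(y_1,\dots,y_n)$ is a diffeomorphism from the open simplex onto $\RR^n$. It has the same Jacobian as the map with components $y_1+\dots+y_k=\log(s_k/s_0)$, namely
$$\det\Big(\frac{\delta_{jk}}{s_k}+\frac1{s_0}\Big)_{1\leq j,k\leq n}=\frac1{s_1\cdots s_n}\Big(1+\frac{s_1+\dots+s_n}{s_0}\Big)=\frac t{s_0\cdots s_n}.$$
Consequently the $n$-th term of \eqref{eq:dyson} has norm at most
$$(C_1N)^n\Big(\int_\RR e^{-\theta|y|/3}dy\Big)^n=\Big(\frac{6C_1N}\theta\Big)^n\leq2^{-n},$$
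and it suffices to sum over $n$.
\end{proof}

For the lower bounds, let us call $(D,\tau)$ an \emph{amplifying pair} for $V$ if $D\subset\RR^{2d}$ is a bounded set of positive measure, $\tau>0$ and $T_\tau^V\one_D\geq e\one_D$. We shall repeatedly use that, by \eqref{eq:kernel}, $p_s(z,z')$ is bounded below by a positive constant when $(s,z,z')$ stays in a compact subset of $(0,\infty)\times\RR^{4d}$.

\begin{lemma}\label{lem:lower}
Let $V$ be a potential.
\begin{enumerate}[(i)]
\item There exists $C_2>0$, depending only on $d$, such that the pair $\big(B(x,r)\times B(0,r^{1/3}),\,r^{2/3}\big)$ is amplifying whenever $\int_{B(x,r)}V\geq C_2r^{d-2/3}$.
\item If $(D,\tau)$ is amplifying, then $\|T_t^V\|_{p\to p}\geq e^{t/\tau}$ for all $t>0$.
\item Let $(D_n,\tau_n)$ be amplifying pairs such that $\tau_n\to0$, $\bigcup_nD_n$ is bounded and $\inf_n\tau_n^{-2d}|D_n|>0$. Then $(T_t^V)$ blows up completely.
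\end{enumerate}
\end{lemma}

\begin{proof}
(i) By a translation in $x$ and by \eqref{eq:scaling}, we may assume that $x=0$ and $r=1$. On $D=B(0,1)\times B(0,1)$, the term $n=1$ of \eqref{eq:dyson} gives
$$T_1^V\one_D\geq\int_{1/3}^{2/3}P_sVP_{1-s}\one_D\,ds\geq\eta\int_{B(0,1)}V,$$
where $\eta>0$ only depends on $d$. We take $C_2=e/\eta$.

(ii) For a large integer $m$, write $mt=k\tau+\sigma$ with $k\in\mathbb N$ and $\sigma\in[\tau,2\tau)$. Then $T_{mt}^V\one_D\geq e^kP_\sigma\one_D\geq\eta e^k\one_D$, with $\eta>0$ independent of $m$. Thus $\|T_t^V\|_{p\to p}^m\geq\eta e^{mt/\tau-2}$, and we let $m\to\infty$.

(iii) Fix $t>0$, $z\in\RR^{2d}$ and $f\geq0$ not almost everywhere zero. Write $t=t/4+k_n\tau_n+\sigma_n$ with $k_n=\lfloor t/(2\tau_n)\rfloor$, so that $\sigma_n\in[t/4,3t/4]$. There exists $\eta>0$ such that $P_{\sigma_n}f\geq\eta\one_{D_n}$ and $P_{t/4}\one_{D_n}(z)\geq\eta|D_n|$ for all $n$. Hence
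\[
T_t^Vf(z)\geq P_{t/4}(T_{\tau_n}^V)^{k_n}P_{\sigma_n}f(z)\geq\eta^2e^{k_n}|D_n|\xrightarrow{n\to\infty}+\infty.\qedhere
\]
\end{proof}

To state the main result of this section, we set, for $\kappa>0$,
$$\omega(V,\kappa)=\sup\Big\{r^{-2/3}:\ \int_{B(x,r)}V>\kappa r^{d-2/3}\text{ for some }x\in\RR^d\Big\}\in[0,+\infty],$$
with $\sup\varnothing=0$.

\begin{theorem}\label{thm:c0}
Let $V$ be a potential and let $1<p<\infty$. For all $t>0$,
\begin{equation}\label{eq:twosided}
\exp\big(t\,\omega(V,C_2)\big)\leq\|T_t^V\|_{p\to p}\leq2\exp\big(t\,\omega(V,\veps_p)\big).
\end{equation}
Moreover the following assertions are equivalent:
\begin{enumerate}[(a)]
\item $(T_t^{cV})_{t\geq0}$ is a strongly continuous semigroup on $L^p(\RR^{2d})$ for some $c>0$.
\item $T_t^{cV}$ is bounded on $L^p(\RR^{2d})$ for some $c>0$ and some $t>0$.
\item $N_1(V)<\infty$.
\end{enumerate}
Finally, $(T_t^{cV})_{t\geq0}$ is a strongly continuous semigroup for every $c>0$ if and only if $N_R(V)\to0$ as $R\to0$, and it is a bounded semigroup for some $c>0$ if and only if $N_\infty(V)<\infty$.
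\end{theorem}

\begin{proof}
The definitions show that, for $0<R\leq\infty$,
\begin{equation}\label{eq:omega}
\omega(V,\kappa)\leq R^{-2/3}\iff N_R(V)\leq\kappa.
\end{equation}
The first inequality of \eqref{eq:twosided} follows from Lemma \ref{lem:lower} (i) and (ii). For the second one, we may assume that $\omega=\omega(V,\veps_p)$ is finite. Applying Lemma \ref{lem:upper} with $R=\omega^{-3/2}$ and then the semigroup law, we get $\|T_t^V\|_{p\to p}\leq2^{1+t\omega}$.

Clearly (a) implies (b). Under (b), \eqref{eq:twosided} and \eqref{eq:omega} provide $R>0$ such that $N_R(V)\leq C_2/c$. Covering a ball of radius $1$ by finitely many balls of radius $R/2$, we get (c). Under (c), we choose $c>0$ with $cN_1(V)\leq\veps_p$, and Lemmas \ref{lem:upper} and \ref{lem:c0} give (a).

For a fixed $c$, the same argument shows that strong continuity implies $N_R(V)\leq C_2/c$ for some $R$, and follows from $N_R(V)\leq\veps_p/c$ for some $R$. Letting $c\to\infty$ gives the first of the two last statements. The second one follows from \eqref{eq:twosided} and from \eqref{eq:omega} with $R=\infty$.
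\end{proof}

For compactly supported potentials, we obtain a dichotomy.

\begin{corollary}
Let $V$ be a compactly supported potential and let $1<p<\infty$. If $N_\infty(V)<\infty$, then $(T_t^{cV})_{t\geq0}$ is a bounded strongly continuous semigroup on $L^p(\RR^{2d})$ for small $c>0$. Otherwise, $(T_t^{cV})$ blows up completely for every $c>0$.
\end{corollary}

\begin{proof}
Only the second case has to be proved. Choose balls $B(x_n,r_n)$ meeting the support of $V$ such that $r_n^{2/3-d}\int_{B(x_n,r_n)}V\to\infty$. Since $V$ is integrable, $r_n\to0$, and then $(x_n)$ is bounded. We conclude by Lemma \ref{lem:lower} (i) and (iii).
\end{proof}

\begin{remark}
The exponents $p=1$ and $p=\infty$ have to be excluded. For $V=c|x|^{-2/3}$ with $c>0$, we have $N_\infty(V)<\infty$. However $P_sV(0)$ is a positive multiple of $1/s$, so the lower semicontinuous function $\int_0^tP_sV\,ds$ is infinite at the origin. Thus $T_t^V\one$ is not essentially bounded, and $T_t^V$ is bounded neither on $L^\infty$ nor, by duality, on $L^1$.
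\end{remark}

\section{The Hardy potential}

From now on $V(x)=|x|^{-2/3}$, so that $V_\lambda=V$ in \eqref{eq:scaling}. The previous section gives well-posedness for small multiples of $V$ and complete blow-up for large ones. We are going to show that there is no intermediate regime. The symmetry $J$ will play the role that self-adjointness plays for the heat equation.

Let $\rho(z)=(|x|^2+|v|^6)^{1/6}$ and $S=\{\rho=1\}$. For $\beta>0$, we denote by $\mathcal H_\beta$ the space of continuous functions $f$ on $\RR^{2d}\setminus\{0\}$ such that $f\circ\delta_\lambda=\lambda^{-\beta}f$ for all $\lambda>0$. We identify it with $C(S)$. We also set
$$A_\tau f=\int_0^\tau P_t(Vf)\,dt,\qquad Af=\int_0^\infty P_t(Vf)\,dt.$$
By \eqref{eq:scaling}, $A$ commutes with the dilations: $(Af)\circ\delta_\lambda=A(f\circ\delta_\lambda)$.

\begin{lemma}\label{lem:compact}
For $0<\beta<4d-2$, $A$ is a compact operator on $\mathcal H_\beta$.
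\end{lemma}

\begin{proof}
Let $F=V\rho^{-\beta}$ and $F_0=F\one_{\{\rho\leq1/4\}}$, so that $F\leq F_0+4^\beta V$. The integral of $F$ on $\{2^{-j-1}\leq\rho<2^{-j}\}$ equals $C2^{-j(4d-2-\beta)}$, hence $F_0\in L^1$. Together with \eqref{eq:gauss}, this shows that $P_1F$ is bounded. By scaling,
\begin{equation}\label{eq:large}
P_tF\leq Ct^{-1-\beta/2},\qquad t>0.
\end{equation}

Let now $z\in S$ and $t\leq1$. Either $|v|\geq1/2$, or $|v|<1/2$ and $|x|>0.99$. If $\rho(z')\leq1/4$, we have $|v'-v|\geq1/4$ in the first case and $|x'-x-t(v+v')/2|\geq1/2$ in the second one. By \eqref{eq:kernel}, $p_t(z,z')\leq Ct^{-2d}e^{-1/(32t)}$, so that $P_tF_0(z)\leq C$. On the other hand
$$P_tV(z)\leq C|y|^{-2/3},\qquad y=x+tv.$$
Indeed $V\leq C|y|^{-2/3}$ outside $B(0,|y|/2)$, whereas on this ball the density of $X_t$ is at most $C|y|^{-d}$. If $|v|\geq1/2$, then $|y|\geq|t-t_0|/2$ for some $t_0\in\RR$ depending on $z$. Otherwise $|y|\geq0.49$. In both cases,
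\begin{equation}\label{eq:small}
\int_0^\veps P_tF(z)\,dt\leq C\veps^{1/3},\qquad z\in S,\ 0<\veps\leq1.
\end{equation}

Let $\Gamma_\veps(z,z')=\int_\veps^{1/\veps}p_t(z,z')\,dt$. By dominated convergence, $z\mapsto\Gamma_\veps(z,\cdot)$ is continuous from $S$ to $L^1(F\,dz')$. Since $|Vf|\leq\|f\|_{C(S)}F$ for $f\in\mathcal H_\beta$, the Arzel\`a--Ascoli theorem shows that $f\mapsto\int\Gamma_\veps(\cdot,z')V(x')f(z')\,dz'$ is compact from $\mathcal H_\beta$ to $C(S)$. By \eqref{eq:large} and \eqref{eq:small}, these operators converge in norm to $f\mapsto(Af)|_S$ as $\veps\to0$.
\end{proof}

We apply this with $\beta=\gamma:=2d-1$. If $f\in\mathcal H_\gamma$ is nonnegative and nonzero, then $Af>0$ on $S$. According to the Krein--Rutman theorem \cite[Theorem 19.3]{De}, a compact operator on $C(S)$ with this property has a positive spectral radius, and this spectral radius is an eigenvalue with a strictly positive eigenfunction. We denote by $c_*=c_*(d)\in(0,\infty)$ the inverse of the spectral radius of $A$ on $\mathcal H_\gamma$, and we fix $h\in\mathcal H_\gamma$ such that
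\begin{equation}\label{eq:ground}
h=c_*Ah,\qquad C^{-1}\rho^{-\gamma}\leq h\leq C\rho^{-\gamma}.
\end{equation}

\begin{theorem}\label{thm:hardy}
Let $d\geq1$, $V(x)=|x|^{-2/3}$ and $c>0$.
\begin{enumerate}[(a)]
\item If $c\leq c_*$, then $(T_t^{cV})_{t\geq0}$ is a bounded strongly continuous semigroup on $L^2(\RR^{2d})$.
\item If $c>c_*$, then $(T_t^{cV})$ blows up completely.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) It follows from \eqref{eq:ground} that $h=P_th+\int_0^tP_s(c_*Vh)\,ds$. Thus $h$ is a stationary solution of \eqref{eq:duhamel} for the potential $c_*V$. By minimality, $T_t^{cV}h\leq T_t^{c_*V}h\leq h$. Since $J\rho=\rho$, there exists $\Lambda\geq1$ such that $\Lambda^{-1}h\leq Jh\leq\Lambda h$. Therefore
$$(T_t^{cV})^*h=JT_t^{cV}Jh\leq\Lambda JT_t^{cV}h\leq\Lambda Jh\leq\Lambda^2h.$$
Schur's test yields $\|T_t^{cV}\|_{2\to2}\leq\Lambda$ for all $t$, and Lemma \ref{lem:c0} applies.

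\smallskip

(b) It suffices to find one amplifying pair $(D,t)$ for $cV$. Indeed, all the pairs $(\delta_\lambda D,\lambda^2t)$ are then amplifying by \eqref{eq:scaling}, and Lemma \ref{lem:lower} (iii) applies as $\lambda\to0$.

Let $D=\{1\leq\rho<2\}$, $D_j=\delta_{2^j}D$ for $j\in\ZZ$, and $d\nu=V(x)\,dz$. Let $\kappa>0$ be the infimum of $\int_1^2p_s\,ds$ on $D\times D$. For $g\geq0$ and $\tau\geq2$,
\begin{equation}\label{eq:minor}
A_\tau g\geq\kappa\int_Dg\,d\nu\ \text{ on }D,\qquad Ag\geq\kappa2^{-2j\gamma}\int_{D_j}g\,d\nu\ \text{ on }D_j.
\end{equation}
The second inequality follows from the first one by dilation, because $2\gamma=4d-2$. Below, $\eta$ stands for positive constants which do not depend on $n$, $j$ or $k$.

By \eqref{eq:ground}, $\Pi g=c_*A(hg)/h$ is the transition operator of a Markov chain $(\zeta_n)$ on $\RR^{2d}\setminus\{0\}$. Lemma \ref{lem:compact} with $\beta=\gamma\mp1/2$ shows that $\Pi\rho^{\pm1/2}\leq C\rho^{\pm1/2}$. Hence the increments of $\log_2\rho(\zeta_n)$ have uniformly bounded first absolute moments. By Markov's inequality, if $\zeta_0\in D$ and $n\geq1$, then $\zeta_n$ belongs to $\bigcup_{|j|\leq Cn}D_j$ with probability at least $1/2$. So for each $n\geq1$ there exists $j$ such that $\int_D\Pi^n\one_{D_j}\,d\nu\geq\eta/n$. Since $\Pi^ng=c_*^nA^n(hg)/h$ and since $h$ is comparable to $2^{-j\gamma}$ on $D_j$, this gives
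$$a:=\int_DA^n\one_{D_j}\,d\nu\geq\frac\eta n\,c_*^{-n}\,2^{j\gamma}.$$

The adjoint of $A$ with respect to $\nu$ is $JAJ$, and the sets $D$ and $D_j$ are invariant under $v\mapsto-v$. Consequently we also have $a=\int_{D_j}A^n\one_D\,d\nu$. By \eqref{eq:minor}, $A^{n+1}\one_D\geq\kappa2^{-2j\gamma}a\one_{D_j}$. Applying $A^n$ and integrating on $D$, we get
$$\int_DA^{2n+1}\one_D\,d\nu\geq\kappa2^{-2j\gamma}a^2\geq\frac\eta{n^2}\,c_*^{-2n}.$$
As $c>c_*$, we may fix $n$ such that
$$\kappa\,c^{2n+2}\int_DA^{2n+1}\one_D\,d\nu>2.$$
By monotone convergence, this inequality remains true with $A_\tau$ in place of $A$, for some finite $\tau\geq2$. With $m=2n+2$, \eqref{eq:minor} then gives $(cA_\tau)^m\one_D\geq2\one_D$. Hence $(cA_\tau)^{mk}\one_D\geq2^k\one_D$ for all $k\geq1$.

Let finally $t=mk\tau+3$. In the series \eqref{eq:dyson} for $cV$, we keep only the term with $mk+1$ potentials, and we restrict the integration to $s_0\in[1,2]$ and $s_1,\dots,s_{mk}\in(0,\tau]$. The last variable $s=s_{mk+1}$ then lies in $[1,t]$, and \eqref{eq:kernel} shows that $P_s\one_D\geq\eta t^{-2d}\one_D$. Therefore, on $D$,
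$$T_t^{cV}\one_D\geq\eta t^{-2d}\int_1^2P_{s_0}\big(cV(cA_\tau)^{mk}\one_D\big)\,ds_0\geq\eta\,c\,\kappa\,\nu(D)\,\frac{2^k}{(mk\tau+3)^{2d}}.$$
For large $k$ the right hand side exceeds $e$, so that $(D,t)$ is amplifying.
\end{proof}

\begin{remark}
The constant $c_*(d)$ is the kinetic counterpart of the Hardy constant $(d-2)^2/4$, and $h$ is the counterpart of $|x|^{-(d-2)/2}$. We have only characterized $c_*(d)$ through the eigenvalue problem \eqref{eq:ground}, and we do not know a closed formula for it. For a general potential, we do not know whether the critical coupling for boundedness on $L^2$ coincides with the critical coupling for complete blow-up.
\end{remark}

\end{document}
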